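\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SD}{SD}
\DeclareMathOperator{\C}{C}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gc}{\mathcal{G}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{The Capacity Region of the Two-Receiver Dirty Paper Channel with a Common Message, and an Arithmetic Kakeya Formula for More Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity region of the two-receiver dirty paper channel with common and private messages is established for equal noise powers and arbitrary jointly Gaussian interferences known noncausally at the encoder. The coding scheme of Nair, El Gamal and Chia is shown to be optimal with Gaussian codebooks and time sharing. The converse rests on a new entropy inequality of Brascamp--Lieb type in which one weight is negative. With three or more receivers the Gaussian scheme can fail. When the receivers see rational multiples of one interference, the degrees of freedom are shown to equal one minus the reciprocal of a Katz--Tao sum-difference exponent. They can be made arbitrarily small if and only if the arithmetic Kakeya conjecture holds.
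\end{abstract}

\section{Introduction}
Consider a sender with power $P$ that communicates with $K$ receivers over the real channel
\begin{equation}\label{channel}
Y_k=X+S_k+Z_k,\qquad k\in[1:K].
\end{equation}
Each noise $Z_k$ is $N(0,1)$. The state $S=(S_1,\dots,S_K)$ is a zero-mean Gaussian vector with arbitrary covariance, independent of the noises and i.i.d.\ over time. The whole state sequence is known in advance to the encoder and is unknown to the receivers. When all receivers want the same message, this is the compound dirty paper channel.

For $K=1$, Costa~\cite{costa} evaluated the Gelfand--Pinsker formula~\cite{gp} and found the capacity to be $\C(P)=\frac12\log(1+P)$. For $K=2$, Nair, El Gamal and Chia~\cite{nec} showed that the common rate
\begin{equation}\label{nec}
\min\Big\{J_1,\;J_2,\;\tfrac12\big(J_1+J_2-I(U_1;U_2|W,S)\big)\Big\},\qquad J_k=I(W,U_k;Y_k)-I(W,U_k;S),
\end{equation}
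is achievable over any memoryless channel with state. They proved it optimal for a class of Gaussian channels in which only one receiver is connected at a time.

The channel~\eqref{channel} has been studied since~\cite{ss,kelw,mdt}; see also~\cite{ps}. For independent interferences of equal power, Khisti, Erez, Lapidoth and Wornell~\cite{kelw} gave bounds that meet as the signal or interference power tends to infinity. When $S_1$ and $S_2$ are multiples of one interference, Rini and Shamai~\cite{rs} found the capacity to within four bits. With private messages added, the capacity region is known to within a constant gap~\cite{gr16}.

We determine this region exactly, for every power and every interference covariance. A \emph{Gaussian test channel} is a pair $(W,X)$, with $W$ a vector, that is zero-mean and jointly Gaussian with $S$ and satisfies $\E X^2\le P$ and $I(W;S)<\infty$. The noises are independent of $(W,X,S)$. Set
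\[
A_k=I(W;Y_k)-I(W;S),\qquad B=\C\big(\Var(X|W,S)\big),
\]
and let $\Gc$ be the closed convex hull of all such triples $(A_1,A_2,B)$.

\begin{theorem}\label{thm:1}
For $K=2$, the capacity region of~\eqref{channel} with common rate $R_0$ and private rates $R_1,R_2$ is the set of nonnegative rate triples such that
\begin{equation}\label{region}
\begin{aligned}
R_1+R_2&\le B,\\
R_0+R_1+R_2&\le \min\{A_1,A_2\}+B,\\
2R_0+R_1+R_2&\le A_1+A_2+B
\end{aligned}
\end{equation}
for some $(A_1,A_2,B)\in\Gc$. In particular, the bound~\eqref{nec} is tight, and the compound capacity is
\[
C=\max_{\Gc}\ \min\big\{A_1+B,\;A_2+B,\;\tfrac12(A_1+A_2+B)\big\}.
\]
\end{theorem}

The contribution is the converse, which rests on the following inequality. Write $D(\cdot)$ for the relative entropy of a random vector with respect to the standard Gaussian law. Let $V$ be a random $d\times n$ matrix with $D(V)<\infty$. For $v\in\R^d$, let $\Pi_{v^\perp}$ be the orthogonal projection onto $v^\perp$, and define the relative entropy of $V$ in the direction $v$ as
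\[
\Delta(v)=D(V)-D(\Pi_{v^\perp}V).
\]

\begin{theorem}\label{thm:2}
If $c_1,c_2\ge1$ and $|v_1|^2/c_1+|v_2|^2/c_2\le|v_1+v_2|^2$, then
\[
\Delta(v_1+v_2)\le c_1\Delta(v_1)+c_2\Delta(v_2).
\]
\end{theorem}

Beyond two receivers the problem becomes arithmetic. Let $S_k=a_kS$ with a scalar $S\sim N(0,P)$ and distinct reals $a_1,\dots,a_K$, $K\ge 2$, and let $C_a(P)$ be the compound capacity. Let $\SD(a)\in[1,2]$ be the least constant such that
\begin{equation}\label{sd}
H(V)\le \SD(a)\,\max_k H(U+a_kV)
\end{equation}
for all finitely supported, possibly dependent, real random variables $U,V$. For rational $a$ this is the sum-difference exponent of Katz and Tao~\cite{kt}. The \emph{arithmetic Kakeya conjecture} states that its infimum over rational $a$ is $1$. It implies the Kakeya conjecture in every dimension; see~\cite{gr,tao}.

\begin{theorem}\label{thm:3}
If $a_1,\dots,a_K$ are rational, then
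\[
d(a):=\lim_{P\to\infty}\frac{C_a(P)}{\C(P)}=1-\frac1{\SD(a)}.
\]
Consequently, $d(1,2,\dots,K)\to0$ as $K\to\infty$ if and only if the arithmetic Kakeya conjecture holds. If $a_1,\dots,a_K$ are algebraically independent, and hence for almost every $a$, then $d(a)=1/2$.
\end{theorem}

Section~\ref{sec:2} defines the problem and derives Theorem~\ref{thm:1} from Theorem~\ref{thm:2}, which is proved in Section~\ref{sec:3}. Section~\ref{sec:4} gives a closed-form capacity for strong interference with an uncertain gain. Section~\ref{sec:5} proves Theorem~\ref{thm:3}. We use natural logarithms and otherwise the notation of~\cite{ek}.

\section{The Capacity Region}\label{sec:2}
A code of length $n$ has independent uniform messages $M_j\in[1:e^{nR_j}]$, $j=0,1,2$, and an encoder $X^n(M_0,M_1,M_2,S^n)$ with $\sum_i\E X_i^2\le nP$. Decoder $k$ estimates $(M_0,M_k)$ from $Y_k^n$. The capacity region is the closure of the set of rate triples for which the error probabilities can be driven to zero.

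The region depends only on the marginal channels. We therefore take $Z_1=Z_2=Z$ and write $Y=X+Z$, so that $Y_k=Y+S_k$. After a linear change of variables, $S$ is a standard Gaussian vector and $S_1,S_2$ are linear functions of it.

\subsection*{Achievability}
We combine the scheme of~\cite{nec} with the time-shared dirty paper layer of~\cite{kelw}. Gaussian alphabets are handled by the usual discretization~\cite{ek}.

Fix a Gaussian test channel. Write $X=\hat X+\tilde X$, where $\hat X=\E(X|W,S)$ and $\tilde X\sim N(0,p)$ is independent of $(W,S)$. Let $\alpha=p/(1+p)$ and $U_k=\tilde X+\alpha(\hat X+S_k)$. Then $U_k-\alpha Y_k=(1-\alpha)\tilde X-\alpha Z$ is independent of $(W,S,Y_k)$. Hence
\begin{equation}\label{costa}
I(U_k;Y_k|W)-I(U_k;S|W)=I(U_k;Y_k)-I(U_k;W,S)=B.
\end{equation}

The conditions~\eqref{region} are equivalent to $(R_0-A_1)^++(R_0-A_2)^++R_1+R_2\le B$. We can thus split the block into four parts of relative lengths $\pi_1,\dots,\pi_4$ such that
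\[
\pi_kB\ge R_0-A_k,\qquad \pi_{k+2}B\ge R_k,\qquad k=1,2.
\]
Send $M_0$ with the scheme of~\cite{nec}, using $W$ on the whole block and the satellite $U_k$ on part $k$ only. The satellites occupy disjoint parts, so the term $I(U_1;U_2|W,S)$ in~\eqref{nec} vanishes, and $J_k=A_k+\pi_kB\ge R_0$.

Once $W^n$ has been selected, treat $(W^n,S^n)$ as the state on part $k+2$ and send $M_k$ there with a Gelfand--Pinsker code based on $U_k$. By~\eqref{costa}, this supports the rate $\pi_{k+2}B$. It keeps $(W^n,X^n,S^n)$ jointly typical, so the error analysis for $M_0$ is unchanged. Convex combinations of triples are obtained by including a time-sharing variable in $W$.

\subsection*{An extremal lemma}
Let $V=(Y,S)$, and let $Y_1,Y_2$ be any nonzero scalar linear functions of $V$. Fix $\lambda_1,\lambda_2\ge0$ with sum $1$, and fix $\nu\ge\max\{\lambda_1,\lambda_2\}$. Define
\[
F(V^n|M)=h(S^n|M)+\nu h(Y^n|S^n,M)-\sum_k\lambda_kh(Y_k^n|M).
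\]
Write $F(\Sigma)$ for its value when $n=1$, $M$ is constant and $V\sim N(0,\Sigma)$.

\begin{lemma}\label{lem:1}
Suppose that $\Sigma\succ0$ and $\Theta:=2\nabla F(\Sigma)\succeq0$. Let $M$ be finite-valued, and let $V^n$ be any sequence for which $h(V^n|M)$ and $\bar\Sigma=\frac1n\sum_i\E V_iV_i^T$ are finite. Then
\[
\tfrac1nF(V^n|M)\le F(\Sigma)+\tfrac12\tr\Theta(\bar\Sigma-\Sigma).
\]
\end{lemma}

\begin{IEEEproof}
The right side is affine in $\bar\Sigma$, so we may take $M$ constant. Choose coordinates in which $\Sigma=I$. Let $P_S$ and $P_k$ be the orthogonal projections corresponding to $S$ and $Y_k$, and let $\varepsilon=1-\nu$. Write $P_S=I-tt^T$ with $|t|=1$. Then
\begin{equation}\label{theta}
\Theta=\nu I+\varepsilon P_S-\sum_k\lambda_kP_k=\Omega-\varepsilon tt^T,\qquad \Omega=\sum_k\lambda_k(I-P_k).
\end{equation}
Writing each entropy as a second moment minus a relative entropy turns the claim into
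\begin{equation}\label{claim}
\varepsilon\,\Delta(t)\le\sum_k\lambda_k\big(D(V^n)-D(Y_k^n)\big).
\end{equation}
This is clear if $\varepsilon\le0$.

Otherwise $0<\varepsilon\le\min_k\lambda_k$. Since $\Omega\succeq\varepsilon tt^T$, we have $t=\Omega\xi$ for some $\xi$. Moreover $\varepsilon(\xi^T\Omega\xi)^2=\varepsilon(\xi^Tt)^2\le\xi^T\Omega\xi$. Put $v_k=\lambda_k(I-P_k)\xi$ and $c_k=\lambda_k/\varepsilon\ge1$. Then
\[
v_1+v_2=t,\qquad \sum_k|v_k|^2/c_k=\varepsilon\,\xi^T\Omega\xi\le1.
\]
Theorem~\ref{thm:2} gives $\varepsilon\Delta(t)\le\sum_k\lambda_k\Delta(v_k)$. Finally, $Y_k^n$ is a function of $\Pi_{v_k^\perp}V^n$, so $\Delta(v_k)\le D(V^n)-D(Y_k^n)$. This proves~\eqref{claim}.
\end{IEEEproof}

\subsection*{Converse}
Given a code, define
\[
A_k'=\tfrac1nI(M_0;Y_k^n),\qquad B'=\tfrac1nh(Y^n|S^n,M_0)-h(Z)\in[0,\C(P)].
\]
Both outputs are functions of $(Y^n,S^n)$. Fano's inequality therefore gives
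\begin{equation}\label{fano}
R_0\le A_k'+o(1),\qquad R_1+R_2\le B'+o(1).
\end{equation}
We claim that whenever $0\le\lambda_1,\lambda_2\le\mu$,
\begin{equation}\label{weighted}
\lambda_1A_1'+\lambda_2A_2'+\mu B'\le\sup_{\Gc}\,(\lambda_1A_1+\lambda_2A_2+\mu B).
\end{equation}
The case $\lambda_1=\lambda_2=0$ is immediate, so assume that $\lambda_1+\lambda_2=1$.

Let $\bar\Sigma$ be the average second moment matrix of $V_i=(Y_i,S_i)$ under the code, and let $J=\diag(1,0,\dots,0)$. Every $\Sigma\succ0$ with $J\preceq\Sigma\preceq\bar\Sigma$ defines a Gaussian test channel. Namely, let $(X,S)=W+W'$ with independent $W\sim N(0,\bar\Sigma-\Sigma)$ and $W'\sim N(0,\Sigma-J)$. Writing $h_\Sigma$ for entropies under $V\sim N(0,\Sigma)$, its triple is
\[
A_k(\Sigma)=h_{\bar\Sigma}(Y_k)-h_\Sigma(Y_k)-h_{\bar\Sigma}(S)+h_\Sigma(S),\qquad B(\Sigma)=h_\Sigma(Y|S)-h(Z).
\]
The function $B$ is concave, and $\Sigma\succeq J$ is equivalent to $B(\Sigma)\ge0$.

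If $B(\bar\Sigma)=0$, then $X_i$ is a linear function of $S_i$ and the left side of~\eqref{weighted} is zero. Otherwise, let $\Sigma$ maximize $\sum_k\lambda_kA_k(\Sigma)+\mu B(\Sigma)$ subject to $0\prec\Sigma\preceq\bar\Sigma$ and $B(\Sigma)\ge0$. The maximum exists because the objective tends to $-\infty$ as the covariance of $S$ becomes singular.

The constraints are convex, and a slight contraction of $\bar\Sigma$ satisfies them strictly. The Karush--Kuhn--Tucker conditions therefore give $\nu\ge\mu$ and $\Theta\succeq0$ such that
\[
2\nabla F(\Sigma)=\Theta,\qquad \tr\Theta(\bar\Sigma-\Sigma)=0,\qquad(\nu-\mu)B(\Sigma)=0.
\]
Using $B'\ge0$, the independence of $M_0$ and $S^n$, and Lemma~\ref{lem:1}, we obtain
\begin{align*}
\sum_k\lambda_kA_k'+\mu B'
&\le\frac1n\Big(\sum_k\lambda_kh(Y_k^n)-h(S^n)+F(V^n|M_0)\Big)-\nu h(Z)\\
&\le\sum_k\lambda_kh_{\bar\Sigma}(Y_k)-h_{\bar\Sigma}(S)+F(\Sigma)-\nu h(Z)\\
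&=\sum_k\lambda_kA_k(\Sigma)+\mu B(\Sigma).
\end{align*}
This proves~\eqref{weighted}.

Now map each triple to $(B,\,A_1+B,\,A_2+B,\,A_1+A_2+B)\in\R^4$. The image of $\Gc$ is closed and convex. It is bounded above, since $A_k\le I(W;Y_k|S)\le\C(P)$. The set of points that it dominates coordinatewise is thus closed and convex.

Every nonnegative combination of the four coordinates has the form appearing in~\eqref{weighted}. By separation, the image of $(A_1',A_2',B')$ is dominated by the image of some triple in $\Gc$. These dominating triples satisfy $A_k\ge-\C(P)$, so they lie in a compact set. Letting $n\to\infty$ in~\eqref{fano} gives~\eqref{region}. \hfill$\square$

\section{The Entropy Inequality}\label{sec:3}
We now prove Theorem~\ref{thm:2}.

\subsection*{Reduction to three directions in the plane}
If $v_1$ and $v_2$ are linearly dependent, the claim follows from $c_k\ge1$. Otherwise, condition on the projection of $V$ onto $\{v_1,v_2\}^\perp$. By the chain rule, it suffices to treat $d=2$. By taking limits, we may assume $c_1,c_2>1$.

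Let $v_0=v_1+v_2$ and $(w_0,w_1,w_2)=(-1,c_1,c_2)/(c_1+c_2-1)$. Then
\[
w_0<0<w_1,w_2<1,\qquad w_0+w_1+w_2=1.
\]
Let $u_j=(\cos\phi_j,\sin\phi_j)^T$ be a unit vector orthogonal to $v_j$, and let $V_j=u_j^TV\in\R^n$. In this section $i,j\in\{0,1,2\}$ and $k\in\{1,2\}$. By the hypothesis and the Cauchy--Schwarz inequality,
\[
\frac{(\xi^Tv_0)^2}{|v_0|^2}\le\sum_kc_k\frac{(\xi^Tv_k)^2}{|v_k|^2}\quad\text{for all }\xi\in\R^2,
\]
which is the same as
\begin{equation}\label{frame}
\sum_jw_ju_ju_j^T\preceq I.
\end{equation}
The inequality to be proved becomes
\begin{equation}\label{signed}
\sum_jw_jD(V_j)\le D(V).
\end{equation}
We prove it for all angles $\phi=(\phi_0,\phi_1,\phi_2)$ that satisfy~\eqref{frame}.

Fix $\rho\in(0,1)$. Let $\tilde V_k=\rho V_k+\sqrt{1-\rho^2}\,N$, where $N$ is an independent standard Gaussian vector, and let
\[
\Phi(\phi,V)=w_0D(V_0)+\sum_kw_kD(\tilde V_k)-D(V).
\]
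Relative entropy is lower semicontinuous, so it suffices to show that $\Phi\le0$ and let $\rho\to1$. We maximize $\Phi$ \emph{jointly} over the law of $V$ and the angles satisfying~\eqref{frame}. The maximum is attained (Appendix~\ref{app}). From now on, $(\phi,V)$ is a maximizer.

If $u_0$ is parallel to $u_1$, data processing gives $\Phi\le(1-w_2)D(V_1)+w_2D(V_2)-D(V)\le0$. The same argument applies if $u_0$ is parallel to $u_2$. If $u_1$ is parallel to $u_2$, evaluating~\eqref{frame} at $u_1$ shows that $u_0$ is parallel to both.

We may therefore assume that no two directions are parallel. There is then a relation $\sum_j\beta_ju_j=0$, unique up to scale, with every $\beta_j\ne0$.

\subsection*{Optimality in the distribution}
Let $f,f_0,f_k$ be the densities of $V,V_0,\tilde V_k$ with respect to the standard Gaussian law. Define
\[
g_0=\log f_0,\qquad g_k(y)=\E\log f_k\big(\rho y+\sqrt{1-\rho^2}\,N\big).
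\]
Appendix~\ref{app} shows that
\begin{equation}\label{el}
\log f(V)=\sum_jw_jg_j(V_j)+\text{constant},
\end{equation}
and it justifies the integrations by parts below. Put $u_j^\perp=(-\sin\phi_j,\cos\phi_j)^T$ and
\begin{gather*}
a_j=w_j\nabla g_j(V_j),\qquad G_{ij}=\E\langle a_i,a_j\rangle,\qquad x_j=\E\langle a_j,(u_j^\perp)^TV\rangle,\\
I_0=\E|\nabla\log f_0(V_0)|^2,\qquad I_k=\E|\nabla\log f_k(\tilde V_k)|^2.
\end{gather*}
By~\eqref{el}, $u^T\nabla\log f=\sum_i(u^Tu_i)a_i$ for every $u\in\R^2$. For a vector field $\psi$ on $\R^n$, Gaussian integration by parts gives
\begin{equation}\label{ibp}
\E\langle u^T\nabla\log f,\psi(V_j)\rangle=\E\langle u^TV,\psi(V_j)\rangle-(u^Tu_j)\E\operatorname{div}\psi(V_j).
\end{equation}

Take $\psi=w_j\nabla g_j$. For $u=u_j^\perp$, the right side is $x_j$. For $u=u_j$, it is $-w_j\E\mathcal Lg_j(V_j)$, where $\mathcal Lg=\operatorname{div}\nabla g-\langle y,\nabla g\rangle$. This equals $w_jI_j$ by a second integration by parts. When $j=k$ we first use that $\mathcal L$ commutes with the smoothing that defines $g_k$. Hence
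\begin{equation}\label{gram}
\sum_iG_{ij}u_i=w_jI_ju_j+x_ju_j^\perp.
\end{equation}
Since $\sum_{i,j}G_{ij}u_iu_j^T$ is symmetric, \eqref{gram} implies that $\sum_jx_j=0$.

Define $s_j=w_j^2I_j-G_{jj}$. Since $\nabla g_k(V_k)=\rho\E(\nabla\log f_k(\tilde V_k)|V_k)$, Jensen's inequality gives
\begin{equation}\label{slack}
s_0=0,\qquad s_k\ge(1-\rho^2)w_k^2I_k.
\end{equation}

\subsection*{Optimality in the directions}
For any unit vector $u$, the relative entropy of $\rho u^TV+\sqrt{1-\rho^2}N$ is at least $\E g_k(u^TV)$, with equality at $u=u_k$. So, with $V$, $\phi_0$, $g_1$ and $g_2$ held fixed, $(\phi_1,\phi_2)$ maximizes $\sum_kw_k\E g_k(u_k^TV)$ subject to~\eqref{frame}. The partial derivatives of this function are $x_1$ and $x_2$. Let $z_j^*=(1-w_j)/\beta_j$. There are two cases.

\emph{Case 1: The inequality~\eqref{frame} is strict.} Then $x_0=x_1=x_2=0$. Set $\theta=0$ and $b=0\in\R^3$.

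\emph{Case 2: The matrix in~\eqref{frame} has eigenvalue $1$.} Its trace is $1$, so after a rotation it equals $ee^T$ with $e=(1,0)^T$. Its two columns give
\[
\sum_jb_ju_j=e\quad\text{with } b_j=w_j\cos\phi_j,\qquad\qquad \sum_j(w_j\sin\phi_j)u_j=0.
\]
We may thus take $\beta_j=w_j\sin\phi_j$, and no $\sin\phi_j$ vanishes.

The top eigenvalue is simple. Its partial derivatives in the angles are $-2b_j\sin\phi_j$, which sum to zero and are not all zero. The Lagrange condition and $\sum_jx_j=0$ now give a real $\theta$ with $x_j=-\theta b_j\sin\phi_j$ for all $j$.

Next let $\tau_j=\cot\phi_j$ and $\mathrm i=\sqrt{-1}$. The relation $\sum_j\beta_ju_j=0$ reads $\sum_jw_j/(\tau_j-\mathrm i)=0$. Clearing denominators and taking imaginary parts yields $\sum_j(1-w_j)\tau_j=0$, that is, $b^Tz^*=0$.

Since $e=u_j\cos\phi_j-u_j^\perp\sin\phi_j$, in both cases we have
\begin{equation}\label{lagr}
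\theta\sum_ib_ib_ju_i=\frac{\theta b_j^2}{w_j}u_j+x_ju_j^\perp,\qquad b^Tz^*=0.
\end{equation}

\subsection*{Combining the two conditions}
Let $m_j=w_jI_j-\theta b_j^2/w_j$ and
\[
L=\diag(m)-G+\theta bb^T.
\]
By~\eqref{gram} and~\eqref{lagr}, $\sum_iL_{ij}u_i=0$ for each $j$. As $L$ is symmetric, $L=\ell\beta\beta^T$ for some real $\ell$. Its diagonal entries give $\ell\beta_j^2=(1-w_j)m_j+s_j$. Since $G\succeq0$, every $z$ with $b^Tz=0$ satisfies
\begin{equation}\label{final}
0\le z^TGz=\ell\Lambda(z)-\sum_j\frac{s_jz_j^2}{1-w_j},\qquad\text{where }\ \Lambda(z)=\sum_j\frac{\beta_j^2z_j^2}{1-w_j}-(\beta^Tz)^2.
\end{equation}

The form $\Lambda$ takes both signs on $b^\perp$. It is positive at any nonzero point of $b^\perp\cap\beta^\perp$, and $\Lambda(z^*)=2-4<0$. Whatever the sign of $\ell$, we thus have $\ell\Lambda\le0$ on a nonempty open subset of $b^\perp$.

No coordinate vanishes identically on $b^\perp$, because $z^*\in b^\perp$. The open subset therefore contains a point with $z_1z_2\ne0$. At this point, \eqref{slack} and~\eqref{final} force $I_1=I_2=0$. So $\tilde V_1$ and $\tilde V_2$ are standard Gaussian, and $\Phi=w_0D(V_0)-D(V)\le0$. \hfill$\square$

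\medskip
\noindent{\em Remarks}:
\begin{enumerate}
\item For nonnegative weights, the implication from~\eqref{frame} to~\eqref{signed} is the entropy form of the geometric Brascamp--Lieb inequality~\cite{cc,cl}. The negative weight here represents the cost of binning against the state.
\item Gaussian converses that start from an extremal distribution appear in~\cite{gn}, and the use of the optimality conditions of the Gaussian problem follows~\cite{wss}. The method of~\cite{gn} requires a two-letter subadditivity property. The argument above needs none, because it works directly at blocklength $n$ and varies the directions along with the distribution.
\end{enumerate}

\section{Example}\label{sec:4}
Suppose that the encoder knows the interference but not which of two gains multiplies it:
\[
Y_1=X+S+Z_1,\qquad Y_2=X+\kappa S+Z_2,\qquad S\sim N(0,Q),\quad0<\kappa<1.
\]
Let $P>0$, $s=\sqrt{1+P}$ and $\delta=(1-\kappa)/(1+\kappa)$, and define
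\[
R^*=\begin{cases}
\dfrac12\log\dfrac{1+P}{1+\delta^2P}&\text{if } s\le\dfrac{2\kappa}{1-\kappa},\\[3mm]
\dfrac12\log\dfrac{\sqrt{1+P}-\kappa}{1-\kappa}&\text{otherwise}.
\end{cases}
\]

\begin{corollary}
The compound capacity satisfies $R^*\le C\le R^*+\log\big(1+s/(\kappa\sqrt Q)\big)$. In particular, $C\to R^*$ as $Q\to\infty$.
\end{corollary}

\begin{IEEEproof}
Choose the following parameters in the two regimes.
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|cccc}
&P_0&\alpha_2&\lambda_1&\nu\\\hline
\text{first}&P&\dfrac{(1+\delta)P}{1+P}&\dfrac{1+\delta}2&\dfrac{1-\delta^2}{1+\delta^2P}\\
\text{second}&\dfrac{s(s-1)(s-\kappa)}{s-2\kappa}&\dfrac{s-1}{s-2\kappa}&\dfrac s{2(s-\kappa)}&\lambda_1
\end{array}
\]
Set $\alpha_1=\kappa\alpha_2$, $\lambda_2=1-\lambda_1$, $z=1+P-P_0$ and $\sigma_k=(1-\alpha_k)^2P_0+\alpha_k^2z$. In each regime, substitution shows that $z\ge1$, $\nu\ge\lambda_1\ge\lambda_2>0$, $(\nu-\lambda_1)\log z=0$, and
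\begin{equation}\label{ex}
\sigma_1=z\sigma_2,\qquad\sigma_2=P_0e^{-2R^*},\qquad
\sum_k\frac{\lambda_k\alpha_k}{\sigma_k}=\frac\nu z,\qquad
\sum_k\frac{\lambda_k(1-\alpha_k)}{\sigma_k}=\frac1{P_0}.
\end{equation}

For the lower bound, let $X=X_0+\tilde X$ and $W=X_0+\alpha_1S$, where $X_0\sim N(0,P_0)$, $\tilde X\sim N(0,z-1)$ and $S$ are independent. Since $\Var(W-\alpha_kY_k)=\sigma_k$, we have $A_k\ge\frac12\log(P_0/\sigma_k)$. Also $B=\frac12\log z$. Thus $A_1+B\ge R^*$ and $A_2\ge R^*$, so $R^*$ is achievable.

For the upper bound, apply Lemma~\ref{lem:1} with state $S'=\alpha_1S$ and outputs $\alpha_kY_k=S'+\alpha_kY$. Let $\Sigma$ be the covariance of $(Y,S')=(X_0+N,-X_0)$, where $N\sim N(0,z)$ is independent of $X_0$.

View $\Theta$ in~\eqref{theta} as an operator on the span of $X_0$ and $N$, with covariance as the inner product. The last two equations in~\eqref{ex} say that it annihilates $X_0/P_0-N/z$, which is orthogonal to $Y$. Its trace is $\nu$, so it is $\nu$ times the projection onto $Y$. Hence $\Theta\succeq0$, and $\tr\Theta(\bar\Sigma-\Sigma)\le0$ by the power constraint.

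Since $h(Y^n|S^n,M_0)\ge h(Z^n)$, the lemma gives
\[
\frac1n\Big(h(S'^n)-\sum_k\lambda_kh(\alpha_kY_k^n|M_0)\Big)\le\frac12\Big(\log P_0-\sum_k\lambda_k\log\sigma_k+\nu\log z\Big)=R^*.
\]
Finally, $h(\alpha_kY_k^n)-h(S'^n)\le n\log\big(1+s/(\kappa\sqrt Q)\big)$. Fano's inequality completes the proof.
\end{IEEEproof}

For $P=8$ and $\kappa=1/2$, the limiting capacity is $\frac12\log5$. Time sharing between two dirty paper codes gives only $\frac12\log3$.

\section{More Than Two Receivers}\label{sec:5}
We now prove Theorem~\ref{thm:3}. Implied constants may depend on $a$, but not on $P$ or $n$.

\subsection{A lower bound for all real coefficients}
The construction uses random projections and translates, as in~\cite{gr}. Fix a finitely supported pair $(U,V)$ with $\eta=H(V)>0$, and let $\eta'=\max_kH(U+a_kV)$. We show that
\begin{equation}\label{lower}
\liminf_{P\to\infty}C_a(P)/\C(P)\ge1-\eta'/\eta.
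\end{equation}

Take a joint type class of length $m$ that approximates the law of $(U,V)$, and keep one pair $(u,v)$ for each sequence $v$. This leaves $N=e^{m\eta+o(m)}$ pairs, on which each $u+a_kv$ takes at most $e^{m\eta'+o(m)}$ values. The sequences have norm $O(\sqrt m)$, and distinct sequences $v$ are at distance at least some constant $c>0$.

Map each pair to $(x,y)=(\xi^Tu,\xi^Tv)$, where $\xi$ has independent zero-mean Gaussian entries of standard deviation $4N/c$. A given $y$ lies within distance $1$ of another with probability at most $1/4$. The probability that $\max\{|x|,|y|\}>mN$ tends to zero. For some $\xi$, therefore, at least $N/2$ of the points have $|x|,|y|\le mN$ and distinct integer parts $\lfloor y\rfloor$. Call this set of integers $\mathcal J$.

Given $P$, take the largest $m$ with $mN\le\sqrt P/2$. Then $\frac12\log P=m\eta+o(m)$. Let $T=\lceil\sqrt P\log P\rceil$. A translate of $\mathcal J$ by a uniform integer in $[-2T,2T]$ contains any given integer in $[-T,T]$ with probability at least $N/(8T+2)$. By the union bound, some $O((T/N)\log T)=e^{o(m)}$ translates cover all these integers.

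For each integer $j\in[-T,T]$, fix a representation $j=\lfloor y\rfloor+t$ using one of these translates, and let $\chi(j)$ be the corresponding $x$. Let $\chi(j)=0$ for $|j|>T$. Transmit
\[
X=W+\chi(\lfloor S\rfloor),
\]
where $W\sim N(0,P/2)$ is independent of $S$. This satisfies the power constraint.

Receiver $k$ sees $W$ plus the independent noise $Z_k'=\chi(\lfloor S\rfloor)+a_kS+Z_k$. When $|\lfloor S\rfloor|\le T$,
\[
Z_k'=(x+a_ky)+a_kt+O(1)+Z_k,
\]
and the sum of the first two terms takes at most $e^{m\eta'+o(m)}$ values. The remaining event contributes $o(1)$ to the second moment of $Z_k'$.

Thus $Z_k'$ differs from a variable with $e^{m\eta'+o(m)}$ values by a variable with bounded second moment. It follows that $h(Z_k')\le m\eta'+o(m)$. An ordinary random code for $W$ achieves $\min_kI(W;Y_k)\ge h(W)-\max_kh(Z_k')$, which proves~\eqref{lower}. Optimizing over $(U,V)$ gives the lower bound $1-1/\SD(a)$.

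\subsection{The converse for rational coefficients}
Write $a_k=b_k/q$ with integers $b_k$ and $q\ge1$. Then $\SD(b)=\SD(a)$. Inequality~\eqref{sd} for $b$ extends in three steps.
\begin{itemize}
\item It holds for finitely supported integer vectors of any dimension, since $\mathbb Z^n$ embeds additively in $\R$.
\item By truncation, it holds whenever $H(U,V)<\infty$.
\item It holds with all entropies conditioned on a uniform message $M$. To see this, concatenate independent copies of $(U,V)$, one drawn from each conditional law.
\end{itemize}

Given a code, let $U=\lfloor X^n\rfloor$ and $V=\lfloor S^n/q\rfloor$, coordinatewise. Both have finite second moments and hence finite entropy, and
\[
H(V|M)=H(V)\ge h(S^n/q)=\tfrac n2\log P-O(n).
\]
The coordinates of $Y_k^n-(U+b_kV)$ have bounded second moments, so $H(U+b_kV|Y_k^n)=O(n)$. Therefore
\[
H(U+b_kV|M)\le I(X^n,S^n;Y_k^n|M)+O(n)=h(Y_k^n|M)+O(n).
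\]
By~\eqref{sd}, some receiver has $h(Y_k^n|M)\ge\frac n{2\SD(a)}\log P-O(n)$. Since $h(Y_k^n)\le\frac n2\log P+O(n)$, Fano's inequality gives
\[
C_a(P)\le\Big(1-\frac1{\SD(a)}\Big)\frac12\log P+O(1).
\]

The exponent $\SD(a)$ is invariant under invertible affine maps of the coefficients, and it does not increase when coefficients are added. Every finite set of rationals is an affine image of a subset of some $[1:K]$. Hence $\SD(1,\dots,K)$ decreases to the infimum of $\SD(a)$ over rational $a$. This proves the equivalence with the arithmetic Kakeya conjecture.

\subsection{Algebraically independent coefficients}
For any $a$, taking $Z_1=Z_2=Z$ gives
\[
h(Y_1^n|M)+h(Y_2^n|M)\ge h\big((a_1-a_2)S^n\big)+h(Z^n).
\]
Hence $C_a(P)\le\frac14\log P+O(1)$. It remains to show that $\SD(a)=2$. By adding coefficients we may assume $K\ge4$. We align over monomials, as in~\cite{mot}.

Define $(U,V)$ by $U+a_1V=T_1/(a_2-a_3)$ and $U+a_2V=T_2/(a_3-a_1)$. Up to nonzero factors, $U+a_kV$ equals $T_1+\gamma_kT_2$ for $k\ge3$, and $V$ equals $T_1+\gamma T_2$, where
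\[
\gamma=-\frac{a_2-a_3}{a_3-a_1},\qquad\gamma_k=\gamma\,\frac{a_k-a_1}{a_k-a_2},\qquad\gamma_3=1.
\]
The $K$ numbers $a_1,a_2,\gamma,\gamma_4,\dots,\gamma_K$ generate the field $\mathbb Q(a_1,\dots,a_K)$, so they are algebraically independent.

Let $T_1,T_2$ be independent and uniform over the polynomials in $\gamma_4,\dots,\gamma_K$ that have degree less than $r$ in each variable and integer coefficients in $[0,N)$. Then $V$ determines $(T_1,T_2)$, so
\[
H(V)=2r^{K-3}\log N,\qquad\max_kH(U+a_kV)\le(r+1)r^{K-4}\log(2N).
\]
Letting $N,r\to\infty$ gives $\SD(a)=2$. This completes the proof of Theorem~\ref{thm:3}. \hfill$\square$

\medskip
\noindent{\em Remarks}:
\begin{enumerate}
\item It is known that $1.77898\le\SD(1,2,3)\le11/6$~\cite{lemm,kt}; see~\cite{far} for a recent improvement of the upper bound. Thus $0.437<d(1,2,3)\le5/11$.

\item The $K$-receiver version of the scheme in Section~\ref{sec:2} has rate at most $(\sum_kA_k+B)/K$. For a Gaussian test channel, let $p=\Var(S|W)\le P$ and $z=e^{2B}$. Then $\Var(Y_k|W)=(a_k-\zeta)^2p+z$ for some real $\zeta$. This is at least $z$ for every $k$, and at least a constant times $p$ for all but one $k$. Hence $\sum_kA_k+B\le\frac12\log P+O(1)$. The Gaussian scheme attains only $1/K$ degrees of freedom, so it is strictly suboptimal already for $a=(1,2,3)$.

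\item A similar contrast between rational and generic coefficients occurs for the interference channel~\cite{eo,sb}. There the relevant entropy inequalities involve independent random variables. Here the encoder knows the state, so $U$ and $V$ may be dependent, which leads to the Kakeya problem.
\end{enumerate}

\section{Conclusion}
We found the capacity region of the two-receiver dirty paper channel with common and private messages, for every interference covariance. The converse uses a Brascamp--Lieb type inequality with one negative weight. For more receivers and rational gains, even the degrees of freedom encode the sum-difference exponents, so a general capacity formula would determine these exponents as well. Theorem~\ref{thm:1} assumes real scalar signals and equal signal-to-noise ratios. Unequal ratios and vector channels remain open.

\appendices
\section{Existence and Regularity of the Maximizer}\label{app}
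Here $n$ and $\rho$ are fixed, and $c$ denotes a finite constant that may change from line to line.

\subsection{Existence}
In terms of differential entropies,
\[
\Phi=c+h(V)+|w_0|h(V_0)-\sum_kw_kh(\tilde V_k)-\tfrac12\E\tr(V^T\Theta_\rho V),
\]
where, by~\eqref{frame},
\begin{equation}\label{coercive}
\Theta_\rho=I-w_0u_0u_0^T-\rho^2\sum_kw_ku_ku_k^T\succeq(1-\rho^2)I.
\end{equation}
The entropies $h(\tilde V_k)$ are bounded below, while $h(V)$ and $h(V_0)$ grow at most logarithmically in $\E|V|^2$. A maximizing sequence therefore has bounded second moments. Pass to a subsequence along which the angles converge and the laws converge weakly. Along it, the following hold.
\begin{itemize}
\item The entropies $h(V)$ and $h(V_0)$ are upper semicontinuous. Each is a constant plus a first absolute moment, which converges, minus a relative entropy with respect to a density proportional to $e^{-|y|}$.
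\item The entropies $h(\tilde V_k)$ converge. Their densities are uniformly bounded, converge pointwise and have bounded second moments, which suffices by~\cite[Theorem 1]{gh}.
\item The term $\E\tr(V^T\Theta_\rho V)$ is lower semicontinuous.
\end{itemize}
The limit is thus a maximizer. Its value is at least $0$, the value at the standard Gaussian, so $h(V)>-\infty$ and $D(V)<\infty$.

\subsection{The form of the density}
The Lebesgue density $q_k$ of $\tilde V_k$ is a Gaussian mixture. It is therefore smooth, and $e^{-c(1+|y|^2)}\le q_k(y)\le c$. Since $\E(e^{|N|^2/2}\,|\,\tilde V_k=y)=c/q_k(y)$, Jensen's inequality gives
\[
\E(|N|^2\,|\,\tilde V_k=y)\le c(1+|y|^2).
\]
The gradient and Hessian of $\log q_k$ are affine in the conditional mean and covariance of $N$, respectively. Hence $\log f_k$ and $g_k$ have gradients of at most linear growth and Hessians of at most quadratic growth.

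Let $g(V)=\sum_kw_kg_k(V_k)$. Every competitor $V'$ satisfies $D(\tilde V_k')\ge\E g_k(V_k')$, with equality at $V$. Writing $T=(u_0^\perp)^TV$, it follows that $V$ also maximizes
\[
\E g(V')-D(T'|V_0')-(1-w_0)D(V_0'),
\]
where $D(T'|V_0')=D(V')-D(V_0')$. By~\eqref{coercive} and $\log f_k(y)\le|y|^2/2+c$,
\begin{equation}\label{growth}
g(V)\le\tfrac12|T|^2+\tfrac12(1-w_0)|V_0|^2-\tfrac12(1-\rho^2)|V|^2+c.
\end{equation}
Let $\zeta(y)$ be the average of $e^{g}$ over a standard Gaussian $T$, with $V_0=y$. By~\eqref{growth}, $\zeta$ is finite and $\zeta^{1/(1-w_0)}$ is integrable against the Gaussian law.

Apply the Gibbs variational principle, first to $T$ given $V_0$ and then to $V_0$. It shows that the conditional density of $T$ is $e^g/\zeta$ and that $f_0$ is proportional to $\zeta^{1/(1-w_0)}$. Thus $f=f_0e^g/\zeta$ is proportional to $f_0^{w_0}e^g$, which is~\eqref{el}.

\subsection{Integration by parts}
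The bound~\eqref{growth} permits differentiation under the integral, and gives
\[
(1-w_0)\nabla\log f_0(V_0)=\E(u_0^T\nabla g\,|\,V_0).
\]
So $f$ is positive and continuously differentiable, and all the $a_j$ are square integrable.

For $j=1,2$, the growth bounds above make every term in~\eqref{ibp} integrable, and the identity follows by a cutoff. The same bounds give $-\E\mathcal L\log f_k(\tilde V_k)=I_k$ and allow $\E g_k(u_k^TV)$ to be differentiated in $\phi_k$.

For $j=0$ and smooth compactly supported $\psi$, identity~\eqref{ibp} gives
\begin{align*}
\E\langle(u_0^\perp)^T\nabla\log f,\psi(V_0)\rangle&=\E\langle(u_0^\perp)^TV,\psi(V_0)\rangle,\\
\E\langle u_0^T\nabla\log f,\psi(V_0)\rangle&=\E\langle\nabla\log f_0(V_0),\psi(V_0)\rangle.
\end{align*}
Both identities extend by density to all $\psi$ with $\E|\psi(V_0)|^2<\infty$. Taking $\psi=w_0\nabla g_0$ proves~\eqref{gram} for $j=0$.

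\end{document}
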